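\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CA{{\mathcal A}}
\def\CM{{\mathcal C}_M}
\def\CD{{\mathcal D}}
\def\CL{{\mathcal L}}
\def\CV{{\mathcal V}}
\def\ha{{\hat a}}
\def\eps{\varepsilon}
\def\om{\omega}
\def\supp{\operatorname{supp}}
\def\proj{\operatorname{Proj}}

\begin{document}

\title[Exact rates of localization]{Exact rates of localization for kernels and frames induced by orthogonal expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all monotone rates $e^{-\om}$ at which the needlet kernels of Jacobi, spherical, ball, simplex, Hermite and Laguerre expansions can decay, for the full range of parameters. A rate is attainable if and only if $\int^\infty\om(t)t^{-2}dt<\infty$, and it is then attainable by tight frames. For real-valued cutoff functions of the standard tight frame type the exact condition is strictly stronger: $\int^\infty\sup_{s\ge t}(\om(s)/s)\,t^{-1}dt<\infty$. The same two conditions govern band-limited orthonormal wavelets and symmetric Meyer wavelets, respectively.
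\end{abstract}

\maketitle

\section{Introduction}

When a classical orthogonal expansion is truncated by a smooth cutoff function, the resulting kernels, and the frames (needlets) built from them, decay away from the diagonal faster than any power of the distance. Ivanov, Petrushev and Xu \cite{IPX1} showed that special cutoff functions give sub-exponential decay. In this article we find exactly which rates of decay can occur. For tight frames the answer depends on whether the cutoff function has to be real.

\subsection{Kernels and cutoff functions}

Let $(E,\rho,\mu)$ be a metric measure space with an orthogonal decomposition $L^2(E,\mu)=\bigoplus_{j\ge0}\CV_j$. Let $P_j(x,y)$ be the kernel of the orthogonal projector $\proj_j$ onto $\CV_j$. We study the kernels
\begin{equation}\label{Ln}
L_n(x,y):=\sum_{j=0}^\infty\ha\Big(\frac jn\Big)P_j(x,y),\qquad n\ge1.
\end{equation}

\begin{definition}
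A complex-valued function $\ha\in C^\infty[0,\infty)$, $\ha\not\equiv0$, is called admissible if it is constant on $[0,1/2]$ and vanishes on $[3,\infty)$. It is of type

$(a)$ if $\supp\ha\subset[0,2]$ and $\ha=1$ on $[0,1]$;

$(b)$ if $\supp\ha\subset[1/2,2]$;

$(c)$ if $\supp\ha\subset[1/2,2]$ and $|\ha(t)|^2+|\ha(t/2)|^2=1$ on $[1,2]$;

$(c_\eta)$, $0<\eta<1$, if $\supp\ha\subset[1/2,2+\eta]$ and $\sum_{\nu\in\ZZ}|\ha(2^\nu t)|^2=1$ for $t>0$.
\end{definition}

The first three types are those of \cite{IPX1}. Type (c) and its variant $(c_\eta)$ are the ones that produce tight frames. We always extend $\ha$ to $\RR$ by $\ha(t):=\ha(0)$ for $t<0$.

\subsection{The six settings}\label{settings}

Write $V(x,r):=\mu(\{y:\rho(x,y)<r\})$. The standard volume estimates below are for $0<r\le1$. The number $\ell$ will determine the eigenvalues.

\smallskip
(1) {\em Interval.} $E=[-1,1]$, $d\mu=(1-x)^\alpha(1+x)^\beta dx$ with $\alpha,\beta>-1$, $\rho(x,y)=|\arccos x-\arccos y|$, $\ell=(\alpha+\beta+1)/2$, and
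$$V(x,r)\sim r(1-x+r^2)^{\alpha+1/2}(1+x+r^2)^{\beta+1/2}.$$

(2) {\em Sphere.} $E=\mathbb S^d$ with the surface measure and the geodesic distance, $\ell=(d-1)/2$, and $V(x,r)\sim r^d$.

(3) {\em Ball.} $E=\{x\in\RR^d:|x|\le1\}$, $d\mu=x_{d+1}^{2\gamma-1}dx$ with $x_{d+1}:=\sqrt{1-|x|^2}$ and $\gamma>-1/2$, $\rho(x,y)=\arccos\sum_{i=1}^{d+1}x_iy_i$, $\ell=\gamma+(d-1)/2$, and $V(x,r)\sim r^d(x_{d+1}+r)^{2\gamma}$.

(4) {\em Simplex.} $E=\{x\in\RR^d:x_1,\dots,x_{d+1}\ge0\}$ with $x_{d+1}:=1-x_1-\dots-x_d$, $d\mu=\prod_{i=1}^{d+1}x_i^{\kappa_i-1/2}dx$ with $\kappa_i>-1/2$, $\rho(x,y)=\arccos\sum_{i=1}^{d+1}\sqrt{x_iy_i}$, $\ell=\frac12\sum\kappa_i+\frac{d-1}4$, and $V(x,r)\sim r^d\prod_{i=1}^{d+1}(x_i+r^2)^{\kappa_i}$.

(5) {\em Hermite functions.} $E=\RR^d$, $d\mu=dx$, $\rho(x,y)=\max|x_i-y_i|$, $\ell=d/2$, and $V(x,r)\sim r^d$.

(6) {\em Laguerre functions.} $E=(0,\infty)^d$, $d\mu=\prod x_i^{2\alpha_i+1}dx$ with $\alpha_i>-1$, $\rho$ as in (5), $\ell=\frac12\sum(\alpha_i+1)$, and $V(x,r)\sim r^d\prod(x_i+r)^{2\alpha_i+1}$.

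\smallskip
In (1)--(4), $\CV_j$ is the space of orthogonal polynomials (spherical harmonics) of degree $j$. Here $\ell>-1/2$, and we set
$$\lambda_j:=(j+\ell)^2,\qquad h=h_n:=1/n.$$
In (5) and (6), $\CV_j$ is spanned by the products of Hermite functions, or of the Laguerre functions $e^{-x_i^2/2}L^{\alpha_i}_{\nu_i}(x_i^2)$, of total degree $j$. Here $\ell>0$, and we set
$$\lambda_j:=j+\ell,\qquad h=h_n:=n^{-1/2}.$$

\begin{definition}
A rate is a nondecreasing function $\om:[0,\infty)\to[0,\infty)$. An admissible $\ha$ is $\om$-localizing in a given setting if there is a constant $c$ such that
\begin{equation}\label{loc}
|L_n(x,y)|\le\frac{c}{\sqrt{V(x,h_n)V(y,h_n)}}\exp\Big\{-\om\Big(\frac{\rho(x,y)}{h_n}\Big)\Big\},\quad x,y\in E,\ n\ge1.
\end{equation}
\end{definition}

\subsection{Known rates}

The main results of \cite{IPX1} give \eqref{loc} with the exponent $c\eps t/[\ln(e+t)]^{1+\eps}$ in place of $\om(t)$, and with its refinements by iterated logarithms. They assume $\alpha,\beta\ge-1/2$ and $\gamma,\kappa_i,\alpha_i\ge0$. The strongest result known to us is in the sequel \cite[Theorem 2.7, Remark 2.8]{IPX2}. For the same parameters it gives the exponent $ct/\CL(t)$, where
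\begin{equation}\label{Lcond}
\CL\ge1\ \text{ is increasing and }\ \int_0^\infty\frac{dt}{(t+1)\CL(t)}<\infty.
\end{equation}
Kerkyacharian and Petrushev \cite{KP} obtained the exponents $ct^{1-\eps}$ for general operators with Gaussian heat kernel bounds. By \cite{KPX}, their theory covers all parameters on the interval, ball and simplex. For band-limited orthonormal wavelets, the exponents $t^{1-\eps}$ are due to Dziuba\'nski and Hern\'andez \cite{DzH}, and the logarithmic refinements are in \cite{IPX1,MT}.

The known obstruction is the condition
\begin{equation}\tag{I}
J(\om):=\int_1^\infty\frac{\om(t)}{t^2}\,dt<\infty.
\end{equation}
It characterizes the decay of Fourier transforms of compactly supported functions (Paley--Wiener, Ingham \cite{In}), and it is necessary for fast decreasing polynomials (Ivanov--Totik \cite{IT}). The constructions just described stop short of (I). Indeed, a rate is bounded for large $t$ by a multiple of some $t/\CL(t)$, with $\CL$ as in \eqref{Lcond}, exactly when
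\begin{equation}\tag{II}
J(\om^*)<\infty,\qquad\text{where}\quad\om^*(t):=t\sup_{s\ge t}\frac{\om(s)}s.
\end{equation}
Condition (II) forces $\om(t)=o(t/\ln t)$. In contrast, (I) allows $\om$ to reach any prescribed $o(t)$ along an unbounded sequence (see \S\ref{examples}).

\subsection{Main results}

Each of the two conditions turns out to be the exact answer to a natural question.

\begin{theorem}\label{main}
Fix any of the settings $(1)$--$(6)$, a rate $\om$, and $0<\eta<1$.

{\rm(i)} If some admissible function is $\om$-localizing, then {\rm(I)} holds. Conversely, if {\rm(I)} holds, then there are nonnegative $\om$-localizing functions of each of the types $(a)$, $(b)$, $(c_\eta)$, and there is a complex-valued one of type $(c)$.

{\rm(ii)} A real-valued $\om$-localizing function of type $(c)$ exists if and only if {\rm(II)} holds. In this case it can be chosen nonnegative.

These cutoff functions depend only on $\om$ $($and $\eta)$. They serve in all six settings and for all parameters at once.
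\end{theorem}

Thus tight needlet frames exist with every rate allowed by (I). To go beyond (II) with type (c) one has to use complex values, but an arbitrarily small enlargement of the support removes this need. For the parameters considered in \cite{IPX2}, the sufficiency of (II) is essentially contained in that paper. The main new points are the constructions of types (c) and $(c_\eta)$ under (I) alone, and the necessity of (II).

\begin{theorem}\label{wavelet}
Let $\om$ be a rate.

{\rm(i)} A band-limited orthonormal wavelet $\psi$ with $|\psi(x)|\le ce^{-\om(|x|)}$ exists if and only if {\rm(I)} holds. In this case $\psi$ can be chosen to be a real Schwartz function with $\supp\hat\psi\subset\{2\pi/3\le|\xi|\le8\pi/3\}$.

{\rm(ii)} A wavelet with all the properties in {\rm(i)} and with the symmetry $\psi(1-x)=\psi(x)$ exists if and only if {\rm(II)} holds.
\end{theorem}

Part (ii) concerns Meyer's frequency band only. We do not treat symmetric wavelets with larger bands.

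The difficulty with type (c) is that it is a nonlinear condition. In \cite{DzH,IPX1,IPX2} it is met by taking the sine of a smooth step function. However, the Denjoy--Carleman classes associated with (I) need not be closed under such operations, a phenomenon that goes back to Rudin \cite{Ru}. We use only polynomial operations and one spectral factorization, in the spirit of Daubechies' construction of wavelet filters \cite{Da}. In the other direction, a real function of type (c) gives rise to a unimodular function, and we show that the logarithm of this function is smoother than one would expect.

In \S\ref{examples} we compare the two conditions. The cutoff functions are constructed in \S\ref{cutoffs}, and the kernels and needlets are estimated in \S\ref{kernels}. The necessity parts of Theorem~\ref{main} are proved in \S\ref{necessity}, and Theorem~\ref{wavelet} is proved in \S\ref{wavelets}.

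The letters $c,c',c_1,\dots$ denote positive constants that may change from line to line, and $|x|$ is the Euclidean norm. We write $\hat f(\xi)=\int f(s)e^{-is\xi}ds$, and we define $\check f$ by $f(\xi)=\int\check f(s)e^{is\xi}ds$.

\section{The two conditions: Simple examples}\label{examples}

Neither condition changes if $\om(t)$ is replaced by $c_1\om(c_2t)$. In particular, no small constant is needed in the exponent of \eqref{loc}. Since $\om^*\ge\om$, (II) implies (I). The formula $\om^*(t)=\sup_{r\ge1}\om(rt)/r$ shows that $\om^*$ is nondecreasing, while $\om^*(t)/t$ is nonincreasing. Under (I),
\begin{equation}\label{ot}
\frac{\om(t)}t\le\int_t^\infty\frac{\om(s)}{s^2}\,ds\to0,\qquad t\to\infty.
\end{equation}
Under (II) more is true:
$$
\frac{\om(t)}t\cdot\frac{\ln t}2\le\int_{\sqrt t}^t\frac{\om^*(s)}{s^2}\,ds\to0.
$$

Now let $\varphi>0$ be any function with $\varphi(t)=o(t)$. Choose $1\le t_k\uparrow\infty$ with $\sum\varphi(t_k)/t_k<\infty$. Then $\om:=\sum_k\varphi(t_k)\mathbf 1_{[t_k,\infty)}$ satisfies (I), and $\om(t_k)\ge\varphi(t_k)$ for all $k$. For instance, $\varphi(t)=t/\ln(e+t)$ and $t_k=e^{k^2}$ give a rate that satisfies (I) but not (II). By Theorem~\ref{main}, this rate is attained by a complex function of type (c), and by no real one.

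\section{Construction of cutoff functions}\label{cutoffs}

Let $M=(M_k)_{k\ge0}$ be a positive sequence such that, for some $C\ge1$,
\begin{equation}\label{M}
M_0=1,\qquad M_jM_k\le M_{j+k},\qquad k!\le C^kM_k.
\end{equation}
Denote by $\CM$ the class of all $f\in C^\infty(\RR)$ for which there are $c,A$ with $\|f^{(k)}\|_\infty\le cA^kM_k$ for all $k\ge0$. By the Leibniz rule $\CM$ is an algebra. It is invariant under conjugation and affine changes of variable. By Cauchy's inequalities, real-analytic functions obey the same kind of bounds on compact intervals.

\begin{theorem}\label{thm-cutoff}
Let $\om$ satisfy {\rm(I)}. There is a sequence $M$ satisfying \eqref{M} and
\begin{equation}\label{Mom}
\inf_{k\ge0}(A/s)^kM_k\le c_Ae^{-\om(s)}\qquad\text{for all }A,s>0,
\end{equation}
with the following properties. The class $\CM$ contains nonnegative cutoff functions of types $(a)$, $(b)$, $(c_\eta)$, and a cutoff function of type $(c)$. It also contains a function $\Phi$ with
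\begin{equation}\label{Phi}
\Phi=0\ \text{on }(-\infty,-\tfrac12],\quad\Phi=1\ \text{on }[\tfrac12,\infty),\quad|\Phi(t)|^2+|\Phi(-t)|^2=1.
\end{equation}
If {\rm(II)} holds, then $\Phi$ and the function of type $(c)$ can be chosen nonnegative.
\end{theorem}

We first choose the sequence.

\begin{lemma}\label{lem-seq}
Under {\rm(I)} there is a nondecreasing sequence $0<\tau_k\le k^2$, $k\ge1$, such that $\sum1/\tau_k<\infty$ and $M_k:=\tau_1\cdots\tau_k$ satisfies \eqref{M} and \eqref{Mom}. Under {\rm(II)} one can also have $\tau_k/k$ nondecreasing.
\end{lemma}

\noindent{\bf Proof.}
For $j\ge1$ put $\om_j(t):=\om(2^jt)\mathbf 1_{[T_j,\infty)}(t)$, where $T_j\ge j$ is so large that $J(\om_j)\le2^{-j}$. Set $\Omega(t):=\sqrt t+\sum_j\om_j(t)$.

Under (II) we require instead that $J(\om_j^*)\le2^{-j}$, and we set $\Omega(t):=\sqrt t+\sum_j\om_j^*(t)$. This choice is possible by dominated convergence: $\om_j^*(t)\le\om^*(2^jt)$, and $\om_j^*(t)\to0$ as $T_j\to\infty$ by \eqref{ot}. The series converges because $\om_j^*(t)\le2^{-j}t$.

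In both cases $\Omega$ is nondecreasing, $\Omega(0+)=0$, and $J(\Omega)<\infty$. Define $\tau_k:=\inf\{t:\Omega(t)\ge k\}$. Then $0<\tau_k\le k^2$ and
$$
\sum_{k\ge1}\frac1{\tau_k}=\int_{\tau_1}^\infty\#\{k:\tau_k<t\}\frac{dt}{t^2}\le\int_{\tau_1}^\infty\frac{\Omega(t)}{t^2}dt<\infty.
$$
In particular $k/\tau_k$ is bounded, and \eqref{M} follows.

Given $A$ and $s$, let $t:=s/(eA)$ and $k:=\lfloor\Omega(t)\rfloor$. Then $M_k\le t^k$, so $(A/s)^kM_k\le e^{1-\Omega(t)}$. Fix $j$ with $2^j\ge eA$. If $t\ge T_j$, then $\Omega(t)\ge\om(s)$. This proves \eqref{Mom} for large $s$, and for the remaining $s$ we take $k=0$.

Under (II) the function $\Omega(t)/t$ is nonincreasing, so $\Omega$ is continuous and $\Omega(\tau_k)=k$. Hence $\tau_k/k=\tau_k/\Omega(\tau_k)$ is nondecreasing.
\qed

\smallskip
For the rest of this section $M$ is the sequence from Lemma~\ref{lem-seq}. Note that $M_{k+1}\le4^kM_k$. The next lemma replaces the square root. Its proof is the one-sided convolution argument familiar from Wiener--Hopf theory (cf. \cite{Ba}).

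\begin{lemma}\label{lem-factor}
Let $w\in\CM$ be positive, even and $2\pi$-periodic. Then there is $g\in\CM$ with $|g|^2=w$, $g(-t)=\overline{g(t)}$ and $|\arg g|\le\pi/4$.
\end{lemma}

\noindent{\bf Proof.}
Write $\ln w=\sum_{j\in\ZZ}\gamma_je^{ijt}$. The coefficients are real and rapidly decreasing, and $\gamma_{-j}=\gamma_j$. Put
$$\Lambda(t):=\frac{\gamma_0}2+\sum_{j\ge1}\gamma_je^{ijt},\qquad f:=e^\Lambda.$$
Then $|f|^2=w$ and $f(-t)=\overline{f(t)}$. Both $f=\sum_{j\ge0}f_je^{ijt}$ and $1/f=\sum_{m\ge0}d_me^{imt}$ are smooth and have only nonnegative frequencies.

Let $w_l$ be the Fourier coefficients of $w$. The identity $f=w\cdot\overline{1/f}$ gives $f_j=\sum_{m\ge0}w_{j+m}\overline{d_m}$. Since $j\le j+m$, we get for $k\ge1$
$$
\|f^{(k)}\|_\infty\le\sum_{j\ge1}j^k|f_j|\le\sum_{m\ge0}|d_m|\sum_{l\ge1}l^k|w_l|\le c\|w^{(k+2)}\|_\infty\le cA^kM_k,
$$
with $c$ and $A$ independent of $k$. Thus $f\in\CM$.

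Finally, $\operatorname{Im}\Lambda$ is odd, so there is a real odd trigonometric polynomial $\vartheta$ with $|\operatorname{Im}\Lambda-\vartheta|\le\pi/4$. The function $e^{-i\vartheta}$ is periodic and analytic, hence it is in $\CM$. Take $g:=fe^{-i\vartheta}$.
\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm-cutoff}.}
Fix $0<\delta\le1/2$. Choose $\eps>0$ with $\sum\eps/\tau_k\le\delta$, and let $u$ be the infinite convolution of the uniform probability densities on $[-\eps/\tau_k,\eps/\tau_k]$, $k\ge1$. By \cite[Theorem 1.3.5]{H}, $u$ is an even smooth probability density supported in $[-\delta,\delta]$, and $\|u^{(k-1)}\|_\infty\le\eps^{-k}M_k$. Hence $b(t):=2\int_0^tu$ belongs to $\CM$. It is odd and nondecreasing, and $b=1$ on $[\delta,\infty)$.

\smallskip
{\em Types $(a)$ and $(b)$.} The function $\ha(t):=\frac12(1+b(\frac32-t))$ is of type (a), and $\ha(t)-\ha(2t)$ is of type (b). Both are nonnegative.

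\smallskip
{\em A path on the sphere.} The function $4-b^2$ equals $3$ outside $[-\delta,\delta]$. Let $w\in\CM$ be the $2\pi$-periodic extension of its restriction to $[-\pi,\pi]$, and let $g$ be given by Lemma~\ref{lem-factor}. Define real functions $X,Y,Z\in\CM$ by
$$
Z:=\tfrac12(3b-b^3),\qquad Y+iX:=\tfrac12(1-b^2)g.
$$
Since $4-(3b-b^3)^2=(1-b^2)^2(4-b^2)$, we have
\begin{equation}\label{XYZ}
X^2+Y^2+Z^2=1,\qquad|X|\le Y.
\end{equation}
Moreover, $X$ and $Z$ are odd, $Y$ is even, and $(X,Y,Z)=(0,0,\pm1)$ for $\pm t\ge\delta$.

\smallskip
{\em Type $(c)$.} Put
$$\Phi:=\tfrac12(1+Z)+\tfrac i2(X+Y).$$
Then
$$
|\Phi(t)|^2+|\Phi(-t)|^2=\tfrac14\big[(1+Z)^2+(1-Z)^2+(Y+X)^2+(Y-X)^2\big]=1,
$$
so \eqref{Phi} holds. For any $\Phi$ satisfying \eqref{Phi}, the function
\begin{equation}\label{typec}
\ha(t):=\Phi(2t-\tfrac32)\,\Phi(\tfrac32-t)
\end{equation}
is of type (c). Indeed, it vanishes outside $[1/2,2]$, and for $t\in[1,2]$ we have $\ha(t)=\Phi(\frac32-t)$ and $\ha(t/2)=\Phi(t-\frac32)$.

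\smallskip
{\em Type $(c_\eta)$.} Take $\delta:=\eta/4$, let $\sigma:=1/\sqrt2$, and set
$$
R_1:=\sigma+(1-\sigma)X^2,\quad R_2:=\sigma Z+(1-\sigma)XY,\quad R_3:=\sigma Y-(1-\sigma)XZ.
$$
Up to the sign of $R_3$, this is the image of $(1,0,0)$ under the rotation by $\pi/4$ about the axis $(X,Y,Z)$. Expanding and using \eqref{XYZ} gives
$$R_1^2+R_2^2+R_3^2=2\sigma^2+(1-2\sigma^2)X^2=1.$$
Also $R_3\ge\sigma Y-(1-\sigma)|X|\ge0$, and
$$
R_1-|R_2|\ge\sigma(1-|Z|)-(1-\sigma)|XY|\ge\tfrac\sigma2(1-Z^2)-\tfrac{1-\sigma}2(X^2+Y^2)\ge0.
$$
Hence $U_\pm:=\sigma(R_1\pm R_2)$ are nonnegative, and $U_+^2+U_-^2+R_3^2=1$. The triple $(U_+,U_-,R_3)$ equals $(0,1,0)$ for $t\le-\delta$ and $(1,0,0)$ for $t\ge\delta$. With $t_0:=1+\delta$ define
\begin{equation}\label{typeceta}
\ha(t):=U_+(2t-t_0)\,U_-(t-t_0)+R_3(t/2-t_0).
\end{equation}
This function is nonnegative and is supported in $[1/2,2+\eta]$. For $t\in[1,2]$ the values $\ha(t/2)$, $\ha(t)$, $\ha(2t)$ are the values of $U_+$, $U_-$, $R_3$ at $t-t_0$, and all other values $\ha(2^\nu t)$ are zero. So $\ha$ is of type $(c_\eta)$.

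\smallskip
{\em Nonnegative type $(c)$ under {\rm(II)}.} Here we follow \cite{DzH,IPX1}. Let $\theta:=\frac\pi4(1+b)$ and $\Phi:=\sin\theta\ge0$. Then \eqref{Phi} holds, and it remains to show that $\Phi\in\CM$.

Let $\|\theta^{(j)}\|_\infty\le cA^jM_j$. Since $\tau_k/k$ is nondecreasing, so is $B_k:=(M_k/k!)^{1/k}$. Therefore the Taylor polynomial $T$ of $\theta$ of degree $k$ at a point $t$ satisfies $|T(z)|\le c\sum_j2^{-j}=2c$ for $|z-t|\le1/(2AB_k)$. Cauchy's inequality gives
$$|\Phi^{(k)}(t)|=|(\sin T)^{(k)}(t)|\le e^{2c}k!(2AB_k)^k=e^{2c}(2A)^kM_k.$$
Now use \eqref{typec}.
\qed

\section{Localized kernels and frames}\label{kernels}

One argument covers all six settings.

\begin{theorem}\label{thm-kernel}
Let $\ha$ be admissible, and write $s:=\rho(x,y)/h$. Then for each $k\ge0$
\begin{equation}\label{poly}
\sqrt{V(x,h)V(y,h)}\,|L_n(x,y)|\le c_k(1+s)^{-k}.
\end{equation}
If in addition $\ha\in\CM$, where $M$ satisfies \eqref{M}, then
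\begin{equation}\label{subexp}
\sqrt{V(x,h)V(y,h)}\,|L_n(x,y)|\le c\Big(\inf_{k\ge0}(A/s)^kM_k+e^{-\delta s}\Big),\qquad s>0.
\end{equation}
The positive constants $c_k,c,A,\delta$ are independent of $n,x,y$.
\end{theorem}

In view of \eqref{Mom} and \eqref{ot}, Theorems~\ref{thm-cutoff} and \ref{thm-kernel} give all the existence statements in Theorem~\ref{main}.

The only information that we need about the expansions is the Gaussian bound for the heat kernel $p_t(x,y):=\sum_je^{-t\lambda_j}P_j(x,y)$:
\begin{equation}\label{gauss}
|p_t(x,y)|\le\frac{c_1\exp\{-c_2\rho(x,y)^2/t\}}{\sqrt{V(x,\sqrt t)V(y,\sqrt t)}},\qquad t>0.
\end{equation}
In settings (1)--(4), $p_t$ is $e^{-t\ell^2}$ times the usual heat kernel, whose eigenvalues are $j(j+2\ell)$. The bound \eqref{gauss} is proved in \cite{LY} for the sphere, and in \cite{KPX} for the interval, ball and simplex with all parameters as in \S\ref{settings}; see also \cite{CKP} for the interval. In setting (5) it follows from Mehler's formula, which gives $0<p_t(x,y)\le(2\pi t)^{-d/2}e^{-|x-y|^2/2t}$.

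In setting (6) the kernel is a product, so we may take $d=1$. With $S:=\sinh2t$, the Hille--Hardy formula reads
$$
p_{4t}(x,y)=S^{-1}(xy)^{-\alpha}I_\alpha(xy/S)\exp\{-\tfrac12(x^2+y^2)\coth2t\}.
$$
We have $z^{-\alpha}I_\alpha(z)\le ce^z(1+z)^{-\alpha-1/2}$ and $\coth2t\ge\max\{1/S,1/(2t)\}$. Hence
$$p_{4t}(x,y)\le cS^{-1/2}(S+xy)^{-\alpha-1/2}e^{-(x-y)^2/4t}.$$
For $\alpha>-1$ the right side decreases in $S$, so $S$ may be replaced by $t$. Now \eqref{gauss} follows from $V(x,r)\sim r(x+r)^{2\alpha+1}$, which holds for all $r>0$, and from
$$t+xy\le(x+\sqrt t)(y+\sqrt t)\le2(t+xy)(1+|x-y|/\sqrt t).$$

We also use the standard fact that analytic substitutions preserve $\CM$.

\begin{lemma}\label{lem-comp}
Let $M$ satisfy \eqref{M}, and let $\|f^{(k)}\|_\infty\le cA^kM_k$ for $k\ge0$. If $\phi$ is real-valued and analytic near a compact interval $I$, then $|(f\circ\phi)^{(k)}|\le cA_1^kM_k$ on $I$, where $A_1$ depends only on $A$, $M$, $\phi$ and $I$.
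\end{lemma}

\noindent{\bf Proof.}
There are $r,K>0$ such that, for every $t\in I$, $\phi$ is holomorphic and satisfies $|\phi(z)-\phi(t)|\le K$ for $|z-t|\le r$. Let $T$ be the Taylor polynomial of $f$ of degree $k$ at $\phi(t)$. By Cauchy's inequality,
$$|(f\circ\phi)^{(k)}(t)|=|(T\circ\phi)^{(k)}(t)|\le cr^{-k}\sum_{j=0}^k(AK)^j\frac{k!M_j}{j!}.$$
By \eqref{M}, $k!M_j/j!\le2^k(k-j)!M_j\le(2C)^kM_k$.
\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm-kernel}.}
We approximate the multiplier by a polynomial in the heat operator. Deriving off-diagonal decay from polynomial approximation is an old device; see e.g. \cite{DMS}.

Put $z_j:=e^{-h^2\lambda_j}$ and $W:=\sqrt{V(x,h)V(y,h)}$. Since $|P_j(x,y)|^2\le P_j(x,x)P_j(y,y)$, the Cauchy--Schwarz inequality and \eqref{gauss} give
\begin{equation}\label{triv}
\sum_jz_j|P_j(x,y)|\le\sqrt{p_{h^2}(x,x)p_{h^2}(y,y)}\le c_1/W.
\end{equation}
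Clearly $|\ha(j/n)|\le cz_j$, so $W|L_n(x,y)|\le c$. This settles the case of bounded $s$. Let $\delta:=\sqrt{c_2}/2$ and assume from now on that $s>\max\{\pi,1/\delta\}$. In settings (1)--(4) this forces $n\ge2$.

Define even functions $m_n$ by
\begin{equation}\label{mn}
m_n(\xi):=\ha(|\xi|-\ell/n)\ \text{ in (1)--(4)},\qquad m_n(\xi):=\ha(\xi^2-\ell/n)\ \text{ in (5), (6)}.
\end{equation}
They are smooth, because $\ha$ is constant on $(-\infty,1/2]$ and $\ell>-1/2$. They vanish for $|\xi|\ge3+|\ell|$, and
\begin{equation}\label{mult}
\ha(j/n)=m_n\big(h\sqrt{\lambda_j}\big),\qquad j\ge0.
\end{equation}
This is clear unless $j=0$ and $\ell<0$. In that case the right side is $\ha(2|\ell|/n)$, which equals $\ha(0)$ since $n\ge2$.

Let $\phi$ be the odd increasing function on $(-\pi,\pi)$ defined by $e^{-\phi(\theta)^2}=\cos^2(\theta/2)$. It is real-analytic, also at $\theta=0$, and it maps onto $\RR$. The functions
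$$f_n(\theta):=e^{\phi(\theta)^2}m_n(\phi(\theta))$$
are even and are supported in a fixed compact subinterval of $(-\pi,\pi)$. We extend them $2\pi$-periodically. We have $\|f_n^{(k)}\|_\infty\le c_k$ uniformly in $n$. If $\ha\in\CM$, then Lemma~\ref{lem-comp} and the Leibniz rule give $\|f_n^{(k)}\|_\infty\le cA^kM_k$ uniformly in $n$.

Let $N+1:=\lfloor\delta s\rfloor\ge\delta s/2$. An even trigonometric polynomial of degree at most $N$ is an algebraic polynomial of degree at most $N$ in $\cos^2(\theta/2)$. By the Jackson--Favard theorem \cite[Chapter 7]{DL}, applied to the real and imaginary parts, there is $Q(z)=\sum_{l=0}^Nb_lz^l$ with
\begin{equation}\label{jackson}
E_N:=\max_\theta|f_n(\theta)-Q(\cos^2(\theta/2))|\le\pi\inf_{k\ge0}\frac{\|f_n^{(k)}\|_\infty}{(N+1)^k}.
\end{equation}
In particular $|Q|\le c$ on $[0,1]$. Bernstein's inequality on the growth of polynomials then gives $|Q(z)|\le c(5+\sqrt{26})^N$ for $|z|=2$. Hence $\sum|b_l|\le ce^{3N}$ by Cauchy's inequalities.

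By \eqref{mult} and \eqref{jackson}, $|\ha(j/n)-z_jQ(z_j)|\le z_jE_N$. Also
$$\sum_jz_jQ(z_j)P_j(x,y)=\sum_{l=0}^Nb_l\,p_{(l+1)h^2}(x,y).$$
Using \eqref{triv}, \eqref{gauss} and the monotonicity of $V(x,r)$ in $r$, we obtain
$$
W|L_n(x,y)|\le cE_N+c\exp\Big\{3N-\frac{c_2s^2}{N+1}\Big\}\le cE_N+ce^{-\delta s},
$$
because $3\delta-c_2/\delta=-\delta$. Together with \eqref{jackson} this yields \eqref{poly} and \eqref{subexp}.
\qed

\begin{remark}
{\rm If $\ell\ge0$, the proof does not need $\ha$ to be constant near $0$. It is enough that all derivatives of $\ha$ vanish at $0$, since $m_n$ is then still smooth. Take $M_k=k!\,\CL(k-1)^k$ with $\CL$ as in \eqref{Lcond}, and $k=\lfloor s/(eA\CL(s))\rfloor$ in \eqref{subexp}. This gives the decay $\exp\{-cs/\CL(s)\}$ for such cutoff functions. It answers the question raised in \cite[Remark 2.8]{IPX2}, apart from the value of the constant $c$.}
\end{remark}

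\noindent{\bf Needlets with any rate satisfying (I).}
Let $\ha$ be given by \eqref{typec} or \eqref{typeceta}. Both functions vanish at the integers $2,3,\dots$, so $\sum_{j\ge0}|\ha(2^{-j}\nu)|^2=1$ for every integer $\nu\ge1$. For $n=2^j$ take a cubature formula with nodes $\xi\in\mathcal X_j$ and weights $c_\xi>0$ that is exact for $|g|^2$ whenever $g\in\bigoplus_{\nu\le3n}\CV_\nu$. Following \cite{NPW,PX1,PX2}, set
$$\psi_\xi(x):=c_\xi^{1/2}L_n(x,\xi),\qquad\xi\in\mathcal X_j.$$
Then $\sum_{\xi\in\mathcal X_j}|\langle f,\psi_\xi\rangle|^2=\sum_\nu|\ha(\nu/n)|^2\|\proj_\nu f\|^2$. Hence these functions, together with a unit vector of $\CV_0$, form a tight frame for $L^2(E,\mu)$. They inherit the bound \eqref{loc}. The cubature formulas in the papers just cited have $c_\xi\le cV(\xi,h)$, and for such formulas
$$|\psi_\xi(x)|\le cV(x,h)^{-1/2}\exp\{-\om(\rho(x,\xi)/h)\}.$$
The frame obtained from \eqref{typeceta} is real.

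\section{Necessity of the two conditions}\label{necessity}

For $u\in C_c^\infty(\RR)$ put
$$T_u(N):=\int_{|s|>N}(1+|s|)\,|\check u(s)|\,ds.$$
Denote by $\CA_\om$ the set of all $u\in C_c^\infty(\RR)$ for which there are $c,c'>0$ with $T_u(N)\le ce^{-c'\om(c'N)}$ for all $N\ge0$. This is a linear space, and it is invariant under dilations. It is also an algebra, since
$$T_{uv}(N)\le T_u(N/2)T_v(0)+T_u(0)T_v(N/2).$$

We first pass from the kernels to $\CA_\om$.

\begin{proposition}\label{prop-transfer}
Suppose that $\ha$ is $\om$-localizing in one of the six settings. Let $m(\xi):=\ha(|\xi|)$ in settings $(1)$--$(4)$ and $m(\xi):=\ha(\xi^2)$ in settings $(5)$, $(6)$. Then $m\in\CA_\om$.
\end{proposition}

\noindent{\bf Proof.}
In each setting $\CV_j$ consists of eigenfunctions, with eigenvalue $\lambda_j$, of a second order differential operator $\CD$. This operator is formally symmetric with respect to $\mu$, and in the interior of $E$ it is elliptic with smooth coefficients. In (1)--(4) it is the classical operator (see \cite{KPX}) plus $\ell^2$. In (5) and (6) it is, respectively,
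$$\tfrac12(-\Delta+|x|^2)\qquad\text{and}\qquad\tfrac14\Big(-\Delta+|x|^2-\sum(2\alpha_i+1)x_i^{-1}\partial_i\Big).$$
Choose coordinates centered at an interior point so that the coefficient of $\partial_1^2$ in $\CD$ equals $-1$ at the origin. Near the origin $\mu$ has a smooth positive density, $\rho(x,y)\ge c'|x-y|$, and $V(x,h)\ge ch^d$.

Fix $0\le\chi\in C_c^\infty(\RR^d)$, $\chi\not\equiv0$. For large $n$ let $\chi_h$ be the positive multiple of $\chi(x/\sqrt h)$ that has norm $1$ in $L^2(\mu)$. For $\xi\in\RR$ put
$$f(x):=\chi_h(x)e^{i\xi x_1/h},\qquad\pi_j:=\|\proj_jf\|^2,\qquad I_n(\xi):=\sum_j\ha(j/n)\pi_j.$$
The coefficient of $\partial_1^2$ is $-1+O(\sqrt h)$ on $\supp f$, so differentiation gives $\|(h^2\CD-\xi^2)f\|\le c_\xi\sqrt h$. Integration by parts shows that $\proj_j\CD f=\lambda_j\proj_jf$. Therefore
$$\sum_j\pi_j=1,\qquad\sum_j(h^2\lambda_j-\xi^2)^2\pi_j\le c_\xi^2h.$$
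The functions $m_n$ from \eqref{mn} are even and uniformly Lipschitz, and they converge to $m$. By \eqref{mult},
$$|I_n(\xi)-m_n(\xi)|\le c\sum_j|h^2\lambda_j-\xi^2|^{1/2}\pi_j\le c(c_\xi^2h)^{1/4}.$$
Thus $I_n(\xi)\to m(\xi)$ for every $\xi$, and $|I_n|\le\|\ha\|_\infty$.

On the other hand,
$$I_n(\xi)=\iint L_n(x,y)f(y)\overline{f(x)}\,d\mu(x)d\mu(y)=\int_\RR e^{i\xi s}d\nu_n(s),$$
where $\nu_n$ is the image of the measure $L_n(x,y)\chi_h(x)\chi_h(y)d\mu(x)d\mu(y)$ under the map $(x,y)\mapsto(y_1-x_1)/h$. It does not depend on $\xi$. Write $y=x+hz$. The geometric mean of \eqref{loc} and \eqref{poly} with $k=2d+4$ gives, near the origin,
$$|L_n(x,y)|\le ch^{-d}e^{-\om(c'|z|)/2}(1+|z|)^{-d-2}.$$
Since $\int\chi_h(x)\chi_h(x+hz)dx\le c$, it follows that
\begin{equation}\label{tail}
\int_{|s|>N}(1+|s|)\,d|\nu_n|(s)\le ce^{-\om(c'N)/2}\int_{\RR^d}\frac{dz}{(1+|z|)^{d+1}}\le ce^{-\om(c'N)/2}.
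\end{equation}
For $\varphi\in C_c^\infty(\RR)$, dominated convergence gives
$$\int\varphi\,d\nu_n=\int\check\varphi\,I_n\,d\xi\to\int\check\varphi\,m\,d\xi=\int\varphi\,\check m\,ds.$$
Take the supremum over all $\varphi$ supported in $\{|s|>N\}$ with $|\varphi(s)|\le1+|s|$. Then \eqref{tail} yields $T_m(N)\le ce^{-\om(c'N)/2}$.
\qed

\smallskip
Recall the classical fact \cite[Chapter III]{Ko} that an entire function $G\not\equiv0$ of exponential type that is bounded on $\RR$ satisfies
\begin{equation}\label{PW}
\int_\RR\frac{\big|\ln|G(s)|\big|}{1+s^2}\,ds<\infty.
\end{equation}
Part (i) of the next theorem is a standard consequence. Part (ii) is the source of condition (II).

\begin{theorem}\label{thm-uni}
Let $u\in\CA_\om$, $u\not\equiv0$.

{\rm(i)} Then $\om$ satisfies {\rm(I)}.

{\rm(ii)} If $|1+u|=1$ on $\RR$, then $\om$ satisfies {\rm(II)}.
\end{theorem}

\noindent{\bf Proof.}
After replacing $\om(t)$ by $c'\om(c't)$ we may assume that $T_u(N)\le c_0e^{-\om(N)}$.

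(i) By Jensen's inequality,
$$\int_N^{N+1}\ln|\check u|\,ds\le\ln T_u(N)\le\ln c_0-\om(N).$$
Multiply by $N^{-2}$, sum over the integers $N\ge1$, and apply \eqref{PW} to $\check u$. This gives $\sum\om(N)N^{-2}<\infty$, which implies (I).

(ii) We may assume that $\om$ is unbounded. By (i) and \eqref{ot} there is $N_0\ge e$ such that
$$4\le\om(N)\le N\quad\text{and}\quad3c_0e^{-\om(N)/2}\le\tfrac12\qquad\text{for }N\ge N_0.$$
Fix a real $N\ge N_0$. Put $v:=1+u$ and
$$v_N(z):=1+\int_{-N}^N\check u(s)e^{isz}ds,\qquad z=\xi+iy.$$
On $\RR$ we have $|v-v_N|+|v'-v_N'|\le c_0e^{-\om(N)}\le1/2$. In the plane, $|v_N(z)|\le Ke^{N|y|}$ with $K:=1+\|\check u\|_1$.

The entire function $H(z):=v_N(z)\overline{v_N(\bar z)}-1$ has exponential type at most $2N$. Since $|v|=1$, it satisfies $|H|\le3c_0e^{-\om(N)}$ on $\RR$. By the Phragm\'en--Lindel\"of theorem,
$$|H(z)|\le3c_0e^{-\om(N)+2N|y|}\le\frac12\qquad\text{for }|y|\le r:=\frac{\om(N)}{4N}.$$
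So $|v_N(z)||v_N(\bar z)|\ge1/2$ in this strip, and therefore
$$(2K)^{-1}e^{-Nr}\le|v_N(z)|\le Ke^{Nr},\qquad|y|\le r.$$
Thus $\ln|v_N|$ is harmonic in the strip. Since $Nr\ge1$, it is bounded there in absolute value by $cNr$. The interior gradient estimate for harmonic functions gives
\begin{equation}\label{logder}
|v_N'(z)/v_N(z)|\le cN,\qquad|y|\le r/2,
\end{equation}
with $c$ independent of $N$.

Now consider
$$G(s):=\int_\RR\frac{v'(\xi)}{v(\xi)}\,e^{-\xi^2}e^{-is\xi}\,d\xi.$$
Since $v'$ has compact support and $v'\not\equiv0$, the function $G$ satisfies \eqref{PW}. Replacing $v$ by $v_N$ in the integral causes an error of at most $ce^{-\om(N)}$. After this replacement we move the line of integration to $y=-r/2$ and use \eqref{logder}. For $N_0\le s\le N$ this gives
$$|G(s)|\le ce^{-\om(N)}+cNe^{-sr/2}\le cN\exp\Big\{-\frac s8\cdot\frac{\om(N)}N\Big\}.$$
The point is that $N$ may be much larger than $s$. Put $\eps(s):=\sup_{s\le N\le s^2}\om(N)/N$. Optimizing over $N\in[s,s^2]$ we get
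$$s\,\eps(s)/8\le c+2\ln s-\ln|G(s)|,\qquad s\ge N_0.$$
By \eqref{PW}, $B:=\int_e^\infty\eps(s)\,ds/s<\infty$.

Finally, $\om^*(s)/s\le\sum_{j\ge0}\eps(s^{2^j})$ for $s\ge e$. Substituting $t=s^{2^j}$ in the $j$th term, we obtain
$$\int_e^\infty\frac{\om^*(s)}{s^2}\,ds\le\sum_{j\ge0}2^{-j}\int_{e^{2^j}}^\infty\eps(t)\frac{dt}t\le2B.$$
This proves (II).
\qed

\begin{proposition}\label{prop-real}
Let $q>1$. Suppose that $m\in\CA_\om$ is real, is supported in $\{1/q\le|\xi|\le q\}$, and satisfies $\sum_{\nu\in\ZZ}m(q^\nu\xi)^2=1$ for $\xi\ne0$. Then {\rm(II)} holds.
\end{proposition}

\noindent{\bf Proof.}
Put $S(\xi):=m(q\xi)+m(\xi/q)$. Where $m(\xi)\ne0$, at most one of the two terms of $S$ is nonzero, and all the dilates with $|\nu|\ge2$ vanish. So $m^2+S^2=1$ there. The function $u:=-2m^2+2imS$ belongs to $\CA_\om$, and
$$|1+u|^2=1-4m^2(1-m^2-S^2)=1\qquad\text{on }\RR.$$
Since $m(1)^2=1$, we have $u\not\equiv0$. Apply Theorem~\ref{thm-uni}(ii).
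\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{main}.}
The existence statements were obtained in \S\ref{kernels}. Conversely, let $\ha$ be $\om$-localizing. By Proposition~\ref{prop-transfer} the associated function $m\not\equiv0$ belongs to $\CA_\om$, so (I) holds by Theorem~\ref{thm-uni}(i). If $\ha$ is real and of type (c), then $m$ satisfies the hypotheses of Proposition~\ref{prop-real}, with $q=2$ in settings (1)--(4) and $q=\sqrt2$ in settings (5), (6). Hence (II) holds.
\qed

\section{Band-limited wavelets}\label{wavelets}

\noindent{\bf Proof of Theorem~\ref{wavelet}.}
Assume (I), take $M$ and $\Phi$ from Theorem~\ref{thm-cutoff}, and define
$$\hat\varphi(\xi):=\Phi(\pi-\xi)\overline{\Phi(\pi+\xi)}.$$
Then $\hat\varphi=1$ for $|\xi|\le2\pi/3$, $\hat\varphi=0$ for $|\xi|\ge4\pi/3$, and $\hat\varphi(-\xi)=\overline{\hat\varphi(\xi)}$. By \eqref{Phi}, $\sum_k|\hat\varphi(\xi+2\pi k)|^2=1$. Also $\hat\varphi(2\xi)=m_0(\xi)\hat\varphi(\xi)$, where $m_0(\xi):=\sum_k\hat\varphi(2\xi+4\pi k)$. So $\varphi$ is the orthonormal scaling function of a multiresolution analysis. By \cite[Chapter 5]{Da}, the formula
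$$
\hat\psi(\xi):=e^{-i\xi/2}\,\overline{m_0(\xi/2+\pi)}\,\hat\varphi(\xi/2)
=e^{-i\xi/2}\,\overline{\big(\hat\varphi(\xi+2\pi)+\hat\varphi(\xi-2\pi)\big)}\,\hat\varphi(\xi/2)
$$
defines an orthonormal wavelet. The function $\hat\psi$ belongs to $\CM$ and is supported in $\{2\pi/3\le|\xi|\le8\pi/3\}$. Since $\hat\psi(-\xi)=\overline{\hat\psi(\xi)}$, the wavelet is real. Integration by parts and \eqref{Mom} give
$$|\psi(x)|\le c\inf_{k\ge0}(A/|x|)^kM_k\le ce^{-\om(|x|)}.$$
Under (II) we take $\Phi$ real. Then $e^{i\xi/2}\hat\psi(\xi)$ is even, that is, $\psi(1-x)=\psi(x)$.

Conversely, a band-limited wavelet is a nonzero entire function of exponential type that is bounded on $\RR$. So $|\psi(x)|\le ce^{-\om(|x|)}$ and \eqref{PW} imply (I).

Suppose finally that $\psi$ has all the properties in (ii). Then $\psi_0(x):=\psi(x+1/2)$ is real and even. Hence $m(\xi):=\hat\psi_0(4\pi\xi/3)$ is real and smooth, and it is supported in $\{1/2\le|\xi|\le2\}$. Every orthonormal wavelet satisfies $\sum_{\nu\in\ZZ}|\hat\psi(2^\nu\xi)|^2=1$ almost everywhere \cite[Chapter 3]{Da}, so by continuity $\sum_\nu m(2^\nu\xi)^2=1$ for $\xi\ne0$. The assumed decay and the Schwartz property give $|\psi_0(x)|\le ce^{-\om(|x|/2)/2}|x|^{-3}$ for $|x|\ge1$. Thus $m\in\CA_\om$, and (II) follows from Proposition~\ref{prop-real}.
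\qed

\begin{thebibliography}{99}

\bibitem{Ba} G. Baxter, A convergence equivalence related to polynomials orthogonal on the unit circle, Trans. Amer. Math. Soc. 99 (1961), 471--487.

\bibitem{CKP} T. Coulhon, G. Kerkyacharian, P. Petrushev, Heat kernel generated frames in the setting of Dirichlet spaces, J. Fourier Anal. Appl. 18 (2012), 995--1066.

\bibitem{Da} I. Daubechies, Ten Lectures on Wavelets, SIAM, 1992.

\bibitem{DMS} S. Demko, W. Moss, P. Smith, Decay rates for inverses of band matrices, Math. Comp. 43 (1984), 491--499.

\bibitem{DL} R. DeVore, G. Lorentz, Constructive Approximation, Springer, 1993.

\bibitem{DzH} J. Dziuba\'nski, E. Hern\'andez, Band-limited wavelets with subexponential decay, Canad. Math. Bull. 41 (1998), 398--403.

\bibitem{H} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.

\bibitem{In} A. E. Ingham, A note on Fourier transforms, J. London Math. Soc. 9 (1934), 29--32.

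\bibitem{IPX1} K. Ivanov, P. Petrushev, Y. Xu, Sub-exponentially localized kernels and frames induced by orthogonal expansions, Math. Z. 264 (2010), 361--397; arXiv:0809.3421.

\bibitem{IPX2} K. Ivanov, P. Petrushev, Y. Xu, Decomposition of spaces of distributions induced by tensor product bases, J. Funct. Anal. 263 (2012), 1147--1197. Statements are numbered as in arXiv:0902.2601.

\bibitem{IT} K. Ivanov, V. Totik, Fast decreasing polynomials, Constr. Approx. 6 (1990), 1--20.

\bibitem{KP} G. Kerkyacharian, P. Petrushev, Heat kernel based decomposition of spaces of distributions in the framework of Dirichlet spaces, Trans. Amer. Math. Soc. 367 (2015), 121--189.

\bibitem{KPX} G. Kerkyacharian, P. Petrushev, Y. Xu, Gaussian bounds for the weighted heat kernels on the interval, ball and simplex, Constr. Approx. 51 (2020), 73--122; arXiv:1801.07325.

\bibitem{Ko} P. Koosis, The Logarithmic Integral I, Cambridge Univ. Press, 1988.

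\bibitem{LY} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, Acta Math. 156 (1986), 153--201.

\bibitem{MT} S. Moritoh, K. Tomoeda, A further decay estimate for the Dziuba\'nski--Hern\'andez wavelets, Canad. Math. Bull. 53 (2010), 133--139.

\bibitem{NPW} F. Narcowich, P. Petrushev, J. Ward, Localized tight frames on spheres, SIAM J. Math. Anal. 38 (2006), 574--594.

\bibitem{PX1} P. Petrushev, Y. Xu, Localized polynomial frames on the interval with Jacobi weights, J. Fourier Anal. Appl. 11 (2005), 557--575.

\bibitem{PX2} P. Petrushev, Y. Xu, Localized polynomial frames on the ball, Constr. Approx. 27 (2008), 121--148.

\bibitem{Ru} W. Rudin, Division in algebras of infinitely differentiable functions, J. Math. Mech. 11 (1962), 797--809.

\end{thebibliography}

\end{document}
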